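# Counting Markov Equivalence Classes with the Same Skeleton by Inclusion–Exclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bayesian network records conditional independences among random variables by means of a directed acyclic graph (DAG). DAGs that record the same independences form a *Markov equivalence class* (MEC). All DAGs of a class have one underlying undirected graph, called its *skeleton*. Sharma (AAAI 2024) showed that the MECs with a given skeleton on $n$ vertices, of treewidth $k$ and maximum degree $\delta$, can be counted in time $O(n(2^{O(k^4\delta^4)}+n^2))$.

We give a short proof of this theorem. Inclusion–exclusion over sinks expresses the number of MECs as a signed count of ordered partitions of the vertex set, subject to one condition on each induced three-vertex path. A single recurrence evaluates this count along a tree decomposition. The proof uses neither essential graphs nor chordal graphs. It gives the running time $2^{O(k\delta\log(2k\delta))}n$, and a small addition removes the dependence on $\delta$.

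## 1 Introduction

A DAG on a set of random variables describes the distributions in which each variable, given its parents, is independent of its other non-descendants. Different DAGs can impose the same conditional independences, and they are then called *Markov equivalent*. By a theorem of Verma and Pearl (1990), this happens exactly when they share their skeleton and their *v-structures*, the induced subgraphs $u\to v\leftarrow w$. For example, the four orientations of the path $a-b-c$ fall into two classes. One consists of $a\to b\leftarrow c$, and the other contains the remaining three.

The number of MECs with skeleton $G$ is therefore the number of models that remain possible once the adjacencies are known. This paper is about computing that number.

**Our Contributions.** Sharma (2024) proved that this number can be computed in time $O(n(2^{O(k^4\delta^4)}+n^2))$ for a connected graph with $n$ vertices, treewidth $k$ and maximum degree $\delta$. We give a much simpler proof, which does not need connectivity and yields a smaller running time (Theorem 5.2).

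Sharma represents each class by its essential graph, the union of its DAGs, and determines when two such graphs can be glued along a separator. Gluing can force orientations far from the separator. Controlling them takes the characterization of essential graphs by Andersson, Madigan and Perlman (1997), tables of triangle-free paths ("shadows"), a modified lexicographic breadth-first search, and long case analyses.

Our proof needs none of these, because it never chooses a representative for a class. It relies on two published results, both also used by Sharma: the Verma–Pearl theorem and an algorithm for finding tree decompositions. After the main proof, we show that the same method gives time $2^{O(k\log(2k))}n$ for every degree (Theorem 5.4).

**Related Work.** Robinson (1973) counted labelled DAGs by inclusion–exclusion over sources or, equivalently, sinks. Steinsky (2003) used this method for MECs of size one, and later enumerated all MECs on $n$ labelled vertices (Steinsky, 2013). For a fixed graph, Stanley (1973) showed that the number of acyclic orientations is, up to sign, the chromatic polynomial at $-1$. That value is a signed count of ordered partitions into independent sets. Our Corollary 3.3 and Theorem 3.5 are analogues of the formulas of Robinson and Stanley for MECs with a fixed skeleton, and we do not know an earlier statement of them. Removing a vertex that can be made a sink is also the basic step of Dor and Tarsi (1992).

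Counting MECs with a fixed skeleton was studied by Radhakrishnan, Solus and Uhler (2017, 2018), who found formulas for paths, cycles and several families of trees. The closest work to ours is Sharma (2024). We keep three of its ideas: restricting a class to an induced subgraph, enlarging bags by their neighbours, and cutting one edge of the decomposition at a time. A companion paper (Sharma, 2023) obtains time $O(n(2^{O(k^2\delta^2)}+n^2))$ for chordal graphs and polynomial time for trees.

Essential graphs are definable in monadic second-order logic, so the counting version of Courcelle's theorem (Arnborg, Lagergren and Seese, 1991) also applies. It does not by itself give a bound of the form above. Orderings of bags are familiar states in dynamic programs for acyclicity; see Bonamy et al. (2018).

**Technical Overview.** Every MEC has a vertex that is a sink in one of its DAGs. Requiring this of every vertex of a set $S$ decides all the v-structures that meet $S$. The requirements either contradict each other or leave a free choice of an MEC of $G-S$. Inclusion–exclusion thus gives a recurrence, and unrolling it gives a signed sum over ordered partitions of the vertices.

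Whether a partition occurs in the sum is decided on three vertices at a time, so it can be checked inside the bags of a suitable tree decomposition. Partitions of the two sides of a separator can usually be merged in many ways, but the signs of the merges add up to a known value $\pm1$. The algorithm therefore has to remember only the ordered partition of the current bag.

**Paper Structure.** Section 2 contains the definitions and the identity for merging partitions. Section 3 derives the signed sum and splits it along a separator. Section 4 gives the algorithm, Section 5 bounds its running time, and Section 6 concludes.

## 2 Preliminary

### 2.1 Existing definitions and results

Graphs are finite and simple. For an undirected graph $G=(V,E)$ and $X\subseteq V$, the set $N[X]$ consists of $X$ and the neighbours of its vertices. A *sink* of a DAG is a vertex with no outgoing edge.

An *unshielded triple* of $G$ is an induced path $u-v-w$. Its *middle* is $v$ and its *ends* are $u$ and $w$. The unshielded triples of an induced subgraph $G[A]$ are those of $G$ that are contained in $A$. A *v-structure* of a DAG is an unshielded triple of its skeleton in which both edges point to the middle.

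**Theorem 2.1** (Verma and Pearl, 1990). *Two DAGs on one vertex set are Markov equivalent exactly when their skeletons agree and their sets of v-structures agree.*

An MEC $M$ with skeleton $G$ is thus determined by the set $\mathcal V(M)$ of v-structures of its DAGs. We write $\mathrm{MEC}(G)$ for the set of these classes and $m(G)$ for their number. The graph with no vertices has $m(G)=1$.

A *tree decomposition* of $G$ is a tree $T$ with a *bag* $X_t\subseteq V$ at each node $t$, subject to two conditions. Every edge of $G$ lies in a bag, and the nodes whose bags contain any given vertex form a nonempty subtree. The *width* is the largest bag size minus one. The *treewidth* of $G$ is the least possible width.

**Theorem 2.2** (Korhonen, 2021). *Given an $n$-vertex graph and an integer $k$, one can in time $2^{O(k)}n$ either find a tree decomposition of width at most $2k+1$ or conclude that the treewidth exceeds $k$.*

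The next two observations are standard.

**Observation 2.3.** *Replacing every bag $X_t$ by $N[X_t]$ gives a tree decomposition in which every unshielded triple lies in a bag.*

*Proof.* The nodes $t$ with $v\in N[X_t]$ form the union of the original subtrees of $v$ and of its neighbours. Each of these meets the subtree of $v$, so the union is connected. An unshielded triple with its middle in $X_t$ lies in $N[X_t]$. ∎

For a subtree $T'$ of $T$, let $A(T')$ be the union of its bags.

**Observation 2.4.** *Suppose that deleting an edge $t_1t_2$ from a subtree of $T$ leaves the trees $T_1\ni t_1$ and $T_2\ni t_2$. Put $A_i=A(T_i)$. Then $A_1\cap A_2=X_{t_1}\cap X_{t_2}$, and no bag of $T$ meets both $A_1\setminus A_2$ and $A_2\setminus A_1$.*

*Proof.* The edge $t_1t_2$ splits $T$ into two sides, one containing $T_1$ and the other $T_2$. A vertex that occurs on both sides lies in $X_{t_1}\cap X_{t_2}$, which gives the first claim. It follows that a vertex of $A_1\setminus A_2$ occurs only on the first side, and a vertex of $A_2\setminus A_1$ only on the second. ∎

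### 2.2 Layerings and their signs

**Definition 2.5 (Layering).** A *layering* of a finite set $A$ is an ordered partition $\tau=(L_1,\dots,L_r)$ of $A$ into nonempty *layers*. Its *sign* is
$$\operatorname{sgn}\tau=(-1)^{|A|-r}.$$
For $X\subseteq A$, the *restriction* $\tau|_X$ is obtained by intersecting each layer with $X$ and discarding empty sets. The empty set has one layering, with $r=0$.

The following lemma is a form of the classical signed count of Delannoy paths. The merges in its proof are known as quasi-shuffles (Hoffman, 2000).

**Lemma 2.6 (Merging).** *Let $\tau_1$ and $\tau_2$ be layerings of $A_1$ and $A_2$ with the same restriction $\sigma$ to $Y=A_1\cap A_2$. Then*
$$\sum_{\tau}\operatorname{sgn}\tau=\operatorname{sgn}\sigma\,\operatorname{sgn}\tau_1\,\operatorname{sgn}\tau_2,$$
*where $\tau$ ranges over the layerings of $A_1\cup A_2$ with $\tau|_{A_1}=\tau_1$ and $\tau|_{A_2}=\tau_2$.*

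*Proof.* Let $\tau_1,\tau_2,\sigma$ have $r_1,r_2,p$ layers. The $p$ layers of $\tau_i$ that meet $Y$ divide its other layers into $p+1$ consecutive runs, some possibly empty.

Each layer of $\tau$ is a layer of $\tau_1$, a layer of $\tau_2$, or the union of one of each. Hence the following procedure produces every $\tau$ in the sum exactly once. First unite the corresponding layers of $\tau_1$ and $\tau_2$ that meet $Y$. Then fill each of the $p+1$ gaps around these unions by *merging* the two corresponding runs. This means interleaving them, keeping the order within each run, where a layer of one run may also be fused with a layer of the other.

If $f$ pairs are fused in the gaps, then $\tau$ has $r_1+r_2-p-f$ layers on $|A_1|+|A_2|-|Y|$ elements. So
$$\operatorname{sgn}\tau=(-1)^f\operatorname{sgn}\sigma\,\operatorname{sgn}\tau_1\,\operatorname{sgn}\tau_2 .$$
Let $d(a,b)$ be the sum of $(-1)^{\text{number of fusions}}$ over the merges of two runs of lengths $a$ and $b$. The gaps are filled independently, so it suffices to show that $d(a,b)=1$. This is clear if $a=0$ or $b=0$. Otherwise a merge begins with the first layer of one run, the first layer of the other, or their fusion. By induction,
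$$d(a,b)=d(a-1,b)+d(a,b-1)-d(a-1,b-1)=1.\qquad∎$$

## 3 Counting MECs of a Graph

**Problem 1.** *Input:* an undirected graph $G=(V,E)$. *Output:* $m(G)$.

### 3.1 Removing sinks

**Definition 3.1.** A vertex is a *possible sink* of an MEC if it is a sink in at least one DAG of the class. A set $S\subseteq V$ is *peelable* if no unshielded triple of $G$ has both its middle and one of its ends in $S$.

Let $\mathcal M_S$ be the set of classes in $\mathrm{MEC}(G)$ for which every vertex of $S$ is a possible sink. Different vertices of $S$ may be sinks in different DAGs.

**Lemma 3.2.** *If $S$ is peelable, then $|\mathcal M_S|=m(G-S)$. Otherwise $\mathcal M_S$ is empty.*

*Proof.* All edges at a sink point to it. Hence every $M\in\mathcal M_S$ has two properties:

(a) every unshielded triple with its middle in $S$ belongs to $\mathcal V(M)$;

(b) no unshielded triple with an end in $S$ belongs to $\mathcal V(M)$.

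If $S$ is not peelable, these contradict each other, so $\mathcal M_S$ is empty.

Suppose that $S$ is peelable. Deleting $S$ from any DAG of $M$ leaves a DAG with skeleton $G-S$, whose v-structures are the members of $\mathcal V(M)$ that avoid $S$. By Theorem 2.1, this defines a map $\mathcal M_S\to\mathrm{MEC}(G-S)$. The map is injective, because (a) and (b) decide every unshielded triple that meets $S$.

To see that it is surjective, let $D'$ be a DAG with skeleton $G-S$. List its vertices in a topological order, append the vertices of $S$ in any order, and direct every edge of $G$ from its earlier to its later endpoint. This gives a DAG $D$ with $D-S=D'$.

An unshielded triple with its middle in $S$ has both ends outside $S$, so it is a v-structure of $D$. One with an end in $S$ has its middle outside $S$, so it is not. The class of $D$ therefore does not depend on the order chosen for $S$. Any given vertex of $S$ can be listed last, which makes it a sink. So the class of $D$ lies in $\mathcal M_S$, and it maps to the class of $D'$. ∎

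**Corollary 3.3.** *If $V\neq\varnothing$, then*
$$m(G)=\sum_{\substack{\varnothing\neq S\subseteq V\\ S\text{ peelable}}}(-1)^{|S|-1}\,m(G-S).$$

*Proof.* Every DAG on $V$ has a sink, so $\mathrm{MEC}(G)=\bigcup_{s\in V}\mathcal M_{\{s\}}$. Also $\bigcap_{s\in S}\mathcal M_{\{s\}}=\mathcal M_S$. Apply inclusion–exclusion and Lemma 3.2. ∎

### 3.2 A signed sum over layerings

**Definition 3.4 (Admissible layering).** Let $\tau$ be a layering of $A\subseteq V$. An unshielded triple contained in $A$ is *bad* if one end is in the same layer as the middle, and the other end is in that layer or an earlier one. We call $\tau$ *admissible* if it has no bad triple.

**Theorem 3.5.** *For every undirected graph $G=(V,E)$,*
$$m(G)=\sum_{\tau\text{ admissible layering of }V}\operatorname{sgn}\tau .$$

*Proof.* We use induction on $|V|$. Both sides equal $1$ when $V$ is empty.

Otherwise, a layering $\tau$ of $V$ consists of a nonempty last layer $S$, preceded by a layering $\tau'$ of $V\setminus S$. It has a bad triple with middle in $S$ exactly when $S$ is not peelable. A bad triple with middle outside $S$ avoids $S$ altogether, so these are exactly the bad triples of $\tau'$. Thus $\tau$ is admissible if and only if $S$ is peelable and $\tau'$ is admissible.

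Moreover, $\operatorname{sgn}\tau=(-1)^{|S|-1}\operatorname{sgn}\tau'$. By induction, the admissible layerings with a given peelable last layer $S$ contribute $(-1)^{|S|-1}m(G-S)$. Corollary 3.3 finishes the proof. ∎

For the path $a-b-c$, the admissible layerings are the six linear orders, of sign $+1$, and $(ab,c)$, $(bc,a)$, $(ac,b)$, $(b,ac)$, of sign $-1$. The sum is $2$, as expected.

### 3.3 Splitting the sum along a separator

For $X\subseteq A\subseteq V$ and a layering $\pi$ of $X$, define
$$F_{A,X}(\pi)=\sum_{\substack{\tau\text{ admissible layering of }A\\ \tau|_X=\pi}}\operatorname{sgn}\tau .$$

**Lemma 3.6.** *Let $X_1\subseteq A_1$ and $X_2\subseteq A_2$ be subsets of $V$ with $A_1\cap A_2=X_1\cap X_2=Y$. Suppose that every unshielded triple contained in $A=A_1\cup A_2$ is contained in $A_1$ or in $A_2$. Then, for every layering $\pi$ of $X_1$,*
$$F_{A,X_1}(\pi)=\operatorname{sgn}(\pi|_Y)\;F_{A_1,X_1}(\pi)\sum_{\substack{\rho\text{ layering of }X_2\\ \rho|_Y=\pi|_Y}}F_{A_2,X_2}(\rho).\tag{1}$$

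*Proof.* Whether a triple is bad depends only on the restriction of the layering to its three vertices. By the hypothesis, a layering $\tau$ of $A$ is therefore admissible exactly when $\tau_1=\tau|_{A_1}$ and $\tau_2=\tau|_{A_2}$ both are.

Group the terms of $F_{A,X_1}(\pi)$ by the pair $(\tau_1,\tau_2)$. The groups are indexed by the pairs of admissible layerings with $\tau_1|_{X_1}=\pi$ and $\tau_2|_Y=\pi|_Y$. By Lemma 2.6, each group contributes $\operatorname{sgn}(\pi|_Y)\operatorname{sgn}\tau_1\operatorname{sgn}\tau_2$. Summing over $\tau_1$ and $\tau_2$, and sorting the latter by $\rho=\tau_2|_{X_2}$, gives (1). ∎

## 4 Algorithm for Counting MECs of a Graph

The algorithm applies (1) once for each edge of a tree decomposition.

> **Algorithm 1: Count$(G)$**
>
> 1. Apply Theorem 2.2 with the integers $0,1,2,\dots$ until it returns a tree decomposition $T$.
> 2. Replace every bag $X_t$ by $N[X_t]$.
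> 3. Choose a node $t$, and return the sum of the entries of Table$(T,t)$.

> **Algorithm 2: Table$(T',t_1)$**, for a subtree $T'$ of $T$ and a node $t_1$ of $T'$
>
> The output is indexed by the layerings $\pi$ of $X_{t_1}$.
>
> 1. If $T'$ has one node, return the table whose entry at $\pi$ is $\operatorname{sgn}\pi$ if $\pi$ is admissible, and $0$ otherwise.
> 2. Delete an edge $t_1t_2$ of $T'$, leaving trees $T_1\ni t_1$ and $T_2\ni t_2$. Put $Y=X_{t_1}\cap X_{t_2}$.
> 3. Compute $F_1=$ Table$(T_1,t_1)$ and $F_2=$ Table$(T_2,t_2)$.
> 4. Return the table $\pi\mapsto\operatorname{sgn}(\pi|_Y)\,F_1(\pi)\sum_{\rho:\ \rho|_Y=\pi|_Y}F_2(\rho)$.

**Lemma 4.1.** *Table$(T',t_1)$ returns $F_{A(T'),X_{t_1}}$, and Algorithm 1 returns $m(G)$.*

*Proof.* We use induction on the size of $T'$. If $T'$ has one node, then $A(T')=X_{t_1}$, and line 1 is the definition of $F$.

Otherwise put $A_i=A(T_i)$. Observation 2.4 gives $A_1\cap A_2=Y$. An unshielded triple contained in $A_1\cup A_2$ lies in a bag, by Observation 2.3. By Observation 2.4 it cannot meet both $A_1\setminus A_2$ and $A_2\setminus A_1$, so it is contained in $A_1$ or in $A_2$. Lemma 3.6 now shows that line 4 is correct.

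Finally, $A(T)=V$, so the entries of Table$(T,t)$ add up to $m(G)$ by Theorem 3.5. ∎

## 5 Time Complexity

Let $G$ have $n$ vertices, treewidth $k$ and maximum degree $\delta$. As in Sharma (2024), an arithmetic operation counts as one step. Remark 5.3 shows that Sharma's bound holds without this convention.

### 5.1 The main theorem

**Lemma 5.1.** *Algorithm 1 runs in time $2^{O(b\log b)}n$, where $b=(2k+2)(\delta+1)$.*

*Proof.* Line 1 takes time $2^{O(k)}n$, so $T$ has at most $2^{O(k)}n$ nodes. Its bags have at most $2k+2$ vertices. Line 2 takes time $b^{O(1)}$ per node, and afterwards each bag has at most $b$ vertices and hence at most $b^b$ layerings.

The recursion deletes each edge of $T$ once and reaches each node once as a base case. A subtree is passed as a pointer to its node $t_1$ in the current forest, and the sets $A(T')$ are never built. Apart from its recursive calls, each call examines at most $b^{2b}$ layerings or pairs of layerings and spends time $b^{O(1)}$ on each. ∎

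**Theorem 5.2.** *The number of MECs with skeleton $G$ can be computed in time $O(n(2^{O(k^4\delta^4)}+n^2))$. More precisely, if $G$ has an edge, it can be computed in time $2^{O(k\delta\log(2k\delta))}n$.*

*Proof.* If $G$ has no edge, the answer is $1$. Otherwise $k,\delta\ge1$, so $b\le 8k\delta$. Lemmas 4.1 and 5.1 give the second bound, which implies the first. ∎

**Remark 5.3.** The table entries and their partial sums are signed counts of at most $n^n$ layerings, so they have $O(n\log n)$ bits. With Karatsuba multiplication, an arithmetic operation on them costs $O(n^{7/4})$ bit operations. Since $Kn^{7/4}\le K^8+n^2$ for every $K\ge1$, the first bound of Theorem 5.2 also holds when arithmetic is charged by the bit.

### 5.2 Removing the degree

The proof of Sharma's theorem is now complete. The degree entered only when we enlarged the bags. We can avoid that step by storing one number in $\{0,1,2\}$ for each vertex of a bag.

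**Theorem 5.4.** *If $G$ has an edge, then $m(G)$ can be computed in time $2^{O(k\log(2k))}n$.*

*Proof.* For a layering $\tau$ of $A$, let $c_\tau(v,u)$ be $0$, $1$ or $2$ according as $u$ is in a later layer than $v$, an earlier layer, or the same layer. An unshielded triple $u-v-w$ is bad exactly when $c_\tau(v,u)+c_\tau(v,w)\ge3$. The *trace* of $\tau$ on $X\subseteq A$ is the pair $(\tau|_X,h)$, where
$$h(v)=\max\{c_\tau(v,u): u\in A\setminus X\text{ is adjacent to }v\}\qquad(v\in X),$$
with $\max\varnothing=0$.

We omit line 2 of Algorithm 1 and index the tables by traces. An entry is now the sum of the signs of the admissible layerings of $A(T')$ with the given trace on $X_{t_1}$. The base case is as before, with $h=0$.

For the recursive step, write $A_i=A(T_i)$ and $X_i=X_{t_i}$. By Observation 2.4, $A_1\cap A_2=Y$, and no edge joins $A_1\setminus Y$ to $A_2\setminus Y$. Let $\tau$ be a layering of $A=A_1\cup A_2$. Suppose that $\tau_i=\tau|_{A_i}$ has trace $(\pi_i,h_i)$ on $X_i$ and trace $(\sigma,g_i)$ on $Y$. The first trace determines the second: $\sigma=\pi_i|_Y$, and $g_i(v)$ is the maximum of $h_i(v)$ and the values $c_{\pi_i}(v,u)$ over the neighbours $u\in X_i\setminus Y$ of $v$.

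The unshielded triples in $A$ that lie in neither $A_1$ nor $A_2$ are exactly the paths $u-v-w$ with $u\in A_1\setminus Y$, $v\in Y$ and $w\in A_2\setminus Y$. Hence $\tau$ is admissible if and only if $\tau_1$ and $\tau_2$ are admissible and $g_1+g_2\le2$ on $Y$. Also $A\setminus X_1=(A_1\setminus X_1)\cup(A_2\setminus Y)$. So the trace of $\tau$ on $X_1$ is $(\pi_1,\max(h_1,g_2))$, where $g_2$ is extended by $0$ outside $Y$.

By Lemma 2.6, the new table can therefore be computed as follows. Start from zero. For every pair of traces with $\pi_1|_Y=\pi_2|_Y=\sigma$ and $g_1+g_2\le2$ on $Y$, add
$$\operatorname{sgn}\sigma\cdot F_1(\pi_1,h_1)\,F_2(\pi_2,h_2)$$
to the entry $(\pi_1,\max(h_1,g_2))$.

A bag has at most $b=2k+2$ vertices and at most $(3b)^b$ traces. Since $G$ is $k$-degenerate, linear preprocessing lets us store each edge at one of its endpoints, with at most $k$ edges per vertex. Adjacency can then be tested in time $O(k)$, and the analysis of Lemma 5.1 applies with this value of $b$. ∎

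## 6 Conclusion and Open Problems

The number of MECs with a given skeleton is a signed sum over layerings whose only constraints are local. Sharma's theorem follows by evaluating this sum along a tree decomposition.

Sharma also asked whether Problem 1 is hard on general graphs. A padding argument shows that it is. Let $G$ have $a(G)\le n!$ acyclic orientations, and form $G_q$ by attaching $q$ new leaves to every vertex. Of the $a(G)2^{qn}$ acyclic orientations of $G_q$, exactly $a(G)(2^q-q-1)^n$ give every original vertex at least two new leaves as parents. In these, an edge points to an original vertex $v$ exactly when it lies in a v-structure with middle $v$, so no two of them are Markov equivalent. Hence
$$a(G)\bigl(1-n(q+1)2^{-q}\bigr)\le 2^{-qn}\,m(G_q)\le a(G).$$
For $q=n^2+2$ the two bounds differ by less than $1$, so $a(G)=\lceil 2^{-qn}m(G_q)\rceil$. Computing $a(G)$ is #P-hard (Linial, 1986), and therefore so is Problem 1.

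We leave open whether Theorem 3.5 has an analogue for Markov equivalence of ancestral graphs, where the unshielded triples no longer determine the class.
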